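# SHARP ERROR ESTIMATES FOR THE INVARIANT ENERGY QUADRATIZATION SCHEMES FOR THE CAHN-HILLIARD AND ALLEN-CAHN EQUATIONS WITH GENERAL NONLINEAR POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-order Invariant Energy Quadratization schemes for the Cahn-Hilliard and Allen-Cahn equations, for all bounded initial data and all potentials with locally Lipschitz derivative. We assume no smoothness of the solution and no restriction on the time step. The error is bounded by the time step plus a squared modulus of smoothness of the initial datum. Under a nondegeneracy condition this bound is attained, which characterizes the data giving first-order convergence. For example, the Cahn-Hilliard scheme has order exactly $3/4$ for a linear initial profile. Under a spectral condition we also obtain bounds that are uniform in time, or polynomial in the inverse interface width.

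**1. Introduction.** In this paper we determine the accuracy of two linear time stepping schemes for the Cahn-Hilliard and Allen-Cahn equations, both built on the Invariant Energy Quadratization (IEQ) approach. This approach introduces an unknown $U$ in place of $\sqrt{F(\phi)+B}$, where $F$ is the bulk potential, and advances $U$ by its own difference equation. The schemes dissipate a modified energy for every time step $\tau$. In exchange, $U$ drifts away from the quantity it represents.

Error estimates for general potentials are due to Yang and Zhang [18]. They prove an $O(\tau)$ error when $F\in C^3$, $\tau$ is small, and the exact solution is smooth up to $t=0$. For the related scalar auxiliary variable (SAV) schemes, Shen and Xu [15] derive the required regularity from smooth initial data. The constants in these works are exponential in the final time and in the inverse interface width $1/\epsilon$.

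Polynomial dependence on $1/\epsilon$ rests on the spectral argument of Feng and Prohl [7]. It was obtained by Zhang and Yang for the IEQ scheme for the Allen-Cahn equation (see the account in [11]). Ma, Qiu and Yang [11] obtained it for the SAV scheme for the Cahn-Hilliard equation, with a truncated potential and regularity assumptions. Modified schemes that correct the drift are proposed in [9, 17].

In computations, initial data are often rough or violate the boundary conditions. For standard schemes, parabolic smoothing restores first order at positive times, up to logarithms [4]; see also [6, 16]. We show that this fails for IEQ schemes, because the drift created in the initial layer is never damped. Our results are stated in terms of a squared modulus of smoothness $\omega_p(\tau)$ of the initial datum, defined in (2.4).

- For every bounded datum and every $\tau$, the $L^p$ error at positive times is $O(\tau+\omega_p(\tau))$ (Theorem 3.1).
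- The estimates of [18], uniform down to $t=0$, hold under the single regularity condition $\phi_t(0)\in H^1$ (Theorem 3.2).
- Under a nondegeneracy condition, the rate $\tau+\omega_p(\tau)$ is exact. The $L^2$ error of $\phi$ is then of first order if and only if $\phi_0$ lies in the domain of the Laplacian (Cahn-Hilliard) or in $H^1$ (Allen-Cahn). See Theorems 3.3 and 4.1.
- Under a spectral condition, the constants are independent of the final time, or polynomial in $1/\epsilon$ (Theorem 3.4).

Several ingredients come from earlier work. The drift is written as a sum of Taylor remainders in [11], and the resulting sum of squared increments is also central in [12]. The induction on the maximum norm follows [18], and the continuation argument of Section 3.5 is of the type used in [7, 10]. The new step is to identify the drift with a discrete Littlewood-Paley square function of the initial datum and to estimate it from both sides.

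Section 2 introduces the models. Section 3 treats the Cahn-Hilliard equation and Section 4 the Allen-Cahn equation. Section 5 contains concluding remarks.

**2. PDE models and their energy laws.** Let $\Omega\subset\mathbb R^d$, $d\le3$, be a periodic box, or a bounded Lipschitz domain with homogeneous Neumann conditions. Let $0<\epsilon\le1$, and let $L=-\epsilon^2\Delta$ with these boundary conditions. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The free energy is $\mathcal E(\phi)=\int_\Omega(\frac{\epsilon^2}2|\nabla\phi|^2+F(\phi))$, where

$$f=F'\text{ is locally Lipschitz on }\mathbb R,\qquad F+B>0\text{ for a constant }B. \tag{2.1}$$

No growth condition is imposed. Singular potentials are covered in Remark 3.1.

Put $m=2$ for the Cahn-Hilliard equation and $m=1$ for the Allen-Cahn equation, and set
$$G=L^{m-1},\qquad A=L^m,\qquad \beta=1-1/m.$$
After a linear rescaling of time, which absorbs the mobility, both equations read

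$$\phi_t=-Gw,\qquad w=L\phi+f(\phi),\qquad \phi(0)=\phi_0. \tag{2.2}$$

Let $\|v\|_*=\|G^{-1/2}v\|$, where $v$ has zero mean if $m=2$. The energy law is $\frac d{dt}\mathcal E(\phi)=-\|\phi_t\|_*^2$. For $m=2$ the mean of $\phi$ is conserved.

We take $\phi_0\in L^\infty(\Omega)$. By the contraction principle and Lemma 3.1(a) below, the equation

$$\phi(t)=e^{-tA}\phi_0-\int_0^tGe^{-(t-s)A}f(\phi(s))\,ds \tag{2.3}$$

has a unique bounded solution until its maximum norm blows up, if it ever does. We fix any earlier time $T$ and put $M_0=\sup_{t\le T}\|\phi(t)\|_\infty$.

For $1\le p<\infty$ define

$$\omega_p(\tau)=\inf_\psi\left(\|\phi_0-\psi\|_{2p}^2+\tau\|A^{1/2}\psi\|_{2p}^2\right),\qquad \sigma_p=\tau+\omega_p(\tau). \tag{2.4}$$

This is, up to constants, the square of a Peetre $K$-functional. Taking $\psi=e^{-sA}\phi_0$ shows that $\omega_p(\tau)\to0$ as $\tau\to0$. By weak compactness, $\omega_p(\tau)=O(\tau)$ if and only if $A^{1/2}\phi_0\in L^{2p}$. If $(\mu_i,\chi_i)$ are the orthonormal eigenpairs of $L$, then

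$$\omega_1(\tau)=\sum_i\frac{\tau\mu_i^m}{1+\tau\mu_i^m}\,|(\phi_0,\chi_i)|^2. \tag{2.5}$$

**3. Cahn-Hilliard equation.** The theorems of this section concern $m=2$. We write the proofs for $m\in\{1,2\}$, so that they also serve in Section 4.

The notation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on $\Omega,F,B,T,M_0$ and the exponents involved. The notation $x\simeq y$ means $x\lesssim y\lesssim x$. In Theorems 3.1–3.3, $C$ may also depend on $\epsilon$ and $\phi_0$. It never depends on $\tau$ or $n$. For a sequence of functions $a=(a^k)$ we set
$$[a]_{q,n}=\Big\|\Big(\sum_{k=1}^n|a^k|^2\Big)^{1/2}\Big\|_q,\qquad [a]_q=[a]_{q,\infty}.$$

**3.1. The IEQ scheme and its drift.** Let $Q=\sqrt{F+B}$ and $h=2Q'$, so that $f=hQ$. Let $0<\tau\le T$, $t_n=n\tau$ and $h^n=h(\phi^n)$. Starting from $\phi^0=\phi_0$ and $U^0=Q(\phi_0)$, the scheme of [18] is

$$\frac{\phi^n-\phi^{n-1}}\tau=-Gw^n,\qquad w^n=L\phi^n+h^{n-1}U^n,\qquad U^n-U^{n-1}=\tfrac12h^{n-1}(\phi^n-\phi^{n-1}). \tag{3.1}$$

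We introduce
$$y^n=\phi^n-\phi^{n-1},\qquad g^n=h^{n-1}U^n,\qquad \delta g^n=g^n-g^{n-1},\qquad D^n=U^n-Q(\phi^n),$$
with $y^0=0$ and $g^0=h^0U^0$. We call $D^n$ the *drift*. By [18, Theorems 3.1 and 4.1], the energy $\mathcal E^n=\frac12\|L^{1/2}\phi^n\|^2+\|U^n\|^2$ satisfies

$$\mathcal E^n+\tau^{-1}\|y^n\|_*^2\le\mathcal E^{n-1}\qquad(n\ge2). \tag{3.2}$$

Taylor's formula and (3.1) give

$$\begin{aligned}
D^n-D^{n-1}&=-|y^n|^2\int_0^1(1-s)Q''(\phi^{n-1}+sy^n)\,ds,\\
\delta g^n&=\tfrac12(h^{n-1})^2y^n+(h^{n-1}-h^{n-2})U^{n-1},\\
g^n-f(\phi^n)&=h^{n-1}D^n+(h^{n-1}-h^n)Q(\phi^n),
\end{aligned} \tag{3.3}$$

where the last term of the second line is absent for $n=1$. For bounded iterates we therefore have, pointwise,

$$|D^n-D^{n-1}|\lesssim|y^n|^2,\qquad |\delta g^n|\lesssim|y^n|+|y^{n-1}|,\qquad |g^n-f(\phi^n)|\lesssim|D^n|+|y^n|. \tag{3.4}$$

The middle inequality uses bounds only on the iterates of index less than $n$.

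Let $R=(1+\tau A)^{-1}$ and $K_j=\tau GR^j$. Then $\phi^n=R\phi^{n-1}-K_1g^n$. Hence, for $0\le l<n$,

$$\phi^n=R^n\phi_0-\sum_{k=1}^nK_{n-k+1}g^k, \tag{3.5}$$

$$y^n=-\tau AR^{n-l}\phi^l-K_{n-l}g^l-\sum_{k=l+1}^nK_{n-k+1}\,\delta g^k. \tag{3.6}$$

If $l\ge1$, the first two terms on the right of (3.6) add up to $R^{n-l}y^l$.

**3.2. Linear estimates and well-posedness.** We use four known facts.

(F1) The heat kernel of $-\Delta$ has Gaussian upper bounds, and $-\Delta$ is sectorial of angle zero on $L^p$ for $1\le p\le\infty$ [14, Chapters 6–7]. Let $\rho=\frac d2(\frac1p-\frac1q)\in[0,1)$. By the $L^p$–$L^q$ heat bounds and scaling in $\epsilon$,
$$\|(z-A)^{-1}\|_{p\to q}\lesssim\epsilon^{-2\rho}|z|^{-1}(1+|z|^{\rho/m})\qquad(|\arg z|\ge\pi/4).$$

(F2) For $1<q<\infty$ we have $\|(\int_0^\infty|A^{1/2}e^{-sA}u|^2ds)^{1/2}\|_q\lesssim\|u\|_q$. This follows from the bounded $H^\infty$ calculus of $-\Delta$ [3, 5], and is invariant under scaling of $A$.

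(F3) The resolvent of $L$ maps $L^\infty$ into $C(\bar\Omega)$, and $e^{-tL}$ is strongly continuous on $C(\bar\Omega)$ [13]. Consequently $e^{-tA}$ is strongly continuous there, $\phi$ is continuous on $(0,T]\times\bar\Omega$, and the $\chi_i$ span a dense subspace of $C(\bar\Omega)$.

(F4) (Gronwall's inequality.) If $x\ge0$ is bounded, $0\le\alpha<1$, and $x(t)\le\Theta t^{-\alpha}+C\int_0^t(t-s)^{-\beta}x(s)\,ds$, then $x(t)\lesssim\Theta t^{-\alpha}$ [8]. For small $\tau$ the same holds with the sums $\tau\sum_{k\le n}t_{n-k+1}^{-\beta}x_k$ [6].

Call $(p,q,\gamma)$ *admissible* if $1\le p\le q\le\infty$, $\gamma\ge0$ and $\gamma+\rho<1$. We then put $\kappa=(\gamma+\rho)/m$, so that $\beta+\kappa<1$. The triples $(1,2,0)$, $(2,\infty,0)$ and $(2,2,\frac12)$ are admissible. Define
$$E(t)=R^j-e^{-tA},\qquad j=\lceil t/\tau\rceil .$$
Its symbol $E(t,z)$ vanishes at $z=0$, so $A^{-\alpha}E(t)$ is defined by its symbol for $0\le\alpha\le1$.

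**Lemma 3.1.** *Let $(p,q,\gamma)$ be admissible, $0<t\le T$, $j=\lceil t/\tau\rceil$ and $0\le\alpha\le1$.*

*(a) $\|L^\gamma G^ie^{-tA}\|_{p\to q}\lesssim\epsilon^{-2\rho}t^{-i\beta-\kappa}$ for $i=0,1$. The same holds with $R^j,t_j$ in place of $e^{-tA},t$.*

*(b) $\|L^\gamma A^{-\alpha}E(t)\|_{p\to q}\lesssim\epsilon^{-2\rho}j^{-1}t_j^{\alpha-\kappa}$, provided $t\ge\tau$, or $\kappa<\alpha$, or $\kappa=0$.*

*(c) $\|A^\alpha R^j\|_{p\to p}\lesssim t_j^{-\alpha}$, with a constant independent of $T$.*

*(d) $[(\tau^{1/2}A^{1/2}R^ku)_k]_s\lesssim\|u\|_s$ for $1<s<\infty$.*

*Proof.* Parts (a)–(c) are standard backward Euler estimates, cf. [16]. For $|\arg z|\le\pi/4$ we have $|1+\tau z|^j\gtrsim(1+t_j|z|)^{\min(j,2)}$ and

$$|E(t,z)|\lesssim\frac{\tau|z|}{(1+t_j|z|)^2}\quad(t\ge\tau),\qquad |E(t,z)|\lesssim\min(\tau|z|,1)\quad(t<\tau). \tag{3.7}$$

For $\tau|z|\le1$, (3.7) follows from $|E(t,z)|\lesssim(\tau|z|+j\tau^2|z|^2)e^{-ct_j|z|}$. For $\tau|z|\ge1$, estimate the two terms of $E$ separately.

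Insert these bounds and (F1) into the Dunford integral along $\arg z=\pm\pi/4$. A symbol that does not vanish at the origin is holomorphic there, and we lead the contour around the origin at distance $1/(2t_j)$, or $1/t$ for the semigroup. The two remaining cases are $\tau AR=1-R$, and (b) with $t<\tau$, $\alpha=\kappa=0$. Both follow from the boundedness of $R$ and $e^{-tA}$.

For (d), write

$$R^k=\int_0^\infty\pi_k(t)e^{-tA}\,dt,\qquad \pi_k(t)=\frac{t^{k-1}e^{-t/\tau}}{\tau^k(k-1)!}. \tag{3.8}$$

Each $\pi_k$ is a probability density with mean $t_k$, and $\tau\sum_k\pi_k=1$. Jensen's inequality gives $\tau\sum_k|A^{1/2}R^ku|^2\le\int_0^\infty|A^{1/2}e^{-tA}u|^2dt$ pointwise. Now apply (F2). □

The scheme is well posed for every $\tau$. Indeed, suppose $\phi^{n-1}$ and $U^{n-1}$ are bounded. Eliminating $U^n$ leaves a coercive problem for $\phi^n\in H^1$, with prescribed mean if $m=2$, and the Lax-Milgram theorem applies as in [18]. Then $g^n\in L^2$, so $\phi^n=R\phi^{n-1}-K_1g^n$ is bounded by Lemma 3.1(a). Hence $U^n$ is bounded too. These bounds are uniform for $\tau$ in compact subsets of $(0,T]$.

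Let $z^k=-\tau AR^k\phi_0$ denote the increments of the linear scheme.

**Lemma 3.2.** *For $1\le p<\infty$, $[z]_{2p}^2\simeq\omega_p(\tau)$.*

*Proof.* By Lemma 3.1(c) and $\sum k^{-2}<\infty$, we have $[\tau AR^ku]_{2p}\lesssim\|u\|_{2p}$. By Lemma 3.1(d), $[\tau AR^k\psi]_{2p}\lesssim\tau^{1/2}\|A^{1/2}\psi\|_{2p}$. Taking $u=\phi_0-\psi$ gives the upper bound.

Conversely, let $\psi=2(2+\tau A)^{-1}\phi_0$. Then $\phi_0-\psi=-(1+\tau A)(2+\tau A)^{-1}z^1$, so $\|\phi_0-\psi\|_{2p}\lesssim[z]_{2p}$. The identity $\sum_{k\ge1}x^{3/2}(1+x)^{-2k}=x^{1/2}/(2+x)$ gives, for $v\in L^2$,
$$\tfrac12|(\tau^{1/2}A^{1/2}\psi,v)|=\Big|\sum_k(z^k,\tau^{1/2}A^{1/2}R^kv)\Big|\lesssim[z]_{2p}\|v\|_{(2p)'},$$
by Lemma 3.1(d). Thus $\tau^{1/2}\|A^{1/2}\psi\|_{2p}\lesssim[z]_{2p}$. □

**3.3. Error estimates.** We first compare the increments of the IEQ scheme with those of the linear scheme. The next lemma does not use $U^0=Q(\phi_0)$, so it also applies to the scheme restarted at a later step.

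**Lemma 3.3.** *Let $t_N\le T$, and suppose $\|\phi^k\|_\infty+\|U^k\|_\infty\le M$ for $k<N$. For $\tau\le\tau_0(M)$, $1\le n\le N$ and $1\le p<\infty$, with constants depending also on $M$,*

$$\|\phi^n-R^n\phi_0\|_\infty\lesssim t_n^{1-\beta},\qquad \|y^n-z^n\|_\infty\lesssim\tau t_n^{-\beta},\qquad \|y^n\|_\infty\lesssim1/n, \tag{3.9}$$

$$[y]_{2p,n}^2\lesssim\sigma_p,\qquad \omega_p(\tau)\lesssim[y]_{2p,n}^2+1/n. \tag{3.10}$$

*Proof.* For $n<N$, the first bound in (3.9) follows from (3.5) and $\|K_j\|_{\infty\to\infty}\lesssim\tau t_j^{-\beta}$. For $n\le N$, use (3.6) with $l=\lfloor n/2\rfloor$ and subtract $z^n=-\tau AR^{n-l}R^l\phi_0$. Lemma 3.1 and (3.4) give
$$\|y^n-z^n\|_\infty\lesssim\tau t_n^{-\beta}+\tau\sum_{k=l+1}^nt_{n-k+1}^{-\beta}\left(\|y^k\|_\infty+\|y^{k-1}\|_\infty\right).$$
If $n\ge2$, every index in the sum is at least $n/3$. Also $y^0=0$ and $\|z^n\|_\infty\lesssim1/n$. Hence $Y_n=n\|y^n\|_\infty$ satisfies
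$$Y_n\lesssim1+\tau\sum_{k=1}^nt_{n-k+1}^{-\beta}(Y_k+Y_{k-1}),$$
and (F4) gives $Y_n\lesssim1$. Substituting back proves the second bound. Now $g^N$ is bounded, so the first bound holds for $n=N$ as well.

For (3.10), put $q=2p$ and use (3.6) with $l=0$:

$$y^n=z^n-K_ng^0-\sum_{k=1}^nK_{n-k+1}\delta g^k. \tag{3.11}$$

We have $[(K_kg^0)_k]_{q,n}\lesssim\tau^{1/2}$. For $m=2$ this is Lemma 3.1(d), since $G=A^{1/2}$. For $m=1$ it follows from $\|K_k\|_{q\to q}\lesssim\tau$.

By the Marcinkiewicz-Zygmund theorem, each $K_j$ acts on $L^q(\ell^2)$ with the same norm as on $L^q$. Let $\tilde y^k=e^{-\xi t_k}y^k$ with $\xi>0$. The triangle inequality in $L^q(\ell^2)$ and (3.4) give
$$[\tilde y]_{q,n}\le[z]_q+C\tau^{1/2}+C\Big(\tau\sum_jt_j^{-\beta}e^{-\xi t_{j-1}}\Big)[\tilde y]_{q,n}.$$
The factor in parentheses is $O(\tau^{1-\beta}+\xi^{\beta-1})$, so the last term is absorbed for $\xi$ large and $\tau$ small. With Lemma 3.2 this proves the first bound in (3.10).

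Without weights, (3.11) gives $[z]_{q,n}\lesssim[y]_{q,n}+\tau^{1/2}$. Since $\sum_{k>n}\|z^k\|_\infty^2\lesssim1/n$ and $\tau\le T/n$, Lemma 3.2 yields the second bound. □

For $t\in(t_{n-1},t_n]$ define
$$e(t)=\phi^n-\phi(t),\qquad r(t)=g^n-f(\phi(t)),$$
and write $e^n=e(t_n)$ and $e_U^n=U^n-Q(\phi(t_n))$.

**Lemma 3.4.** *Let $0\le l<N$ with $t_N-t_l\le T$, and let the iterates be bounded by $M$ up to index $N$. Put*
$$b(t)=e^{-(t-t_l)A}e^l+E(t-t_l)\phi^l+L^{-1}E(t-t_l)g^l.$$
*Suppose that $0\le\alpha<1$ and that, for $t\in(t_{k-1},t_k]$ and $l<k\le N$,*
$$\|b(t)\|_p+\|D^k\|_p+\|y^k\|_p+\|y^{k-1}\|_p\le\Theta(t-t_l)^{-\alpha}.$$
*Then, for admissible $(p,q,\gamma)$ and $t_l<t\le t_N$, with a constant depending also on $M$,*
$$\|L^\gamma(e-b)(t)\|_q\lesssim\epsilon^{-2\rho}\,\Theta\,(t-t_l)^{-\alpha}.$$

*Proof.* Write $g^k=g^l+\sum_{l<i\le k}\delta g^i$, and use
$$\sum_{i=1}^jK_i=L^{-1}(1-R^j),\qquad \int_0^tGe^{-sA}ds=L^{-1}(1-e^{-tA}).$$
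Subtracting (2.3) from (3.5), both started at $t_l$, gives for $t\in(t_{n-1},t_n]$

$$e(t)=b(t)+\sum_{k=l+1}^nL^{-1}E(t-t_{k-1})\,\delta g^k-\int_{t_l}^tGe^{-(t-s)A}r(s)\,ds. \tag{3.12}$$

By (3.4), $|r(s)|\lesssim|D^k|+|y^k|+|e(s)|$ on $(t_{k-1},t_k]$. Since $L^{-1}=A^{-1/m}$, Lemma 3.1(b) bounds $\|L^{\gamma-1}E(t-t_{k-1})\|_{p\to q}$ by $C\epsilon^{-2\rho}\tau t_{n-k+1}^{-\beta-\kappa}$. As $\beta+\kappa<1$, we obtain
$$\|L^\gamma(e-b)(t)\|_q\lesssim\epsilon^{-2\rho}\Big(\Theta(t-t_l)^{-\alpha}+\int_{t_l}^t(t-s)^{-\beta-\kappa}\|e(s)\|_p\,ds\Big).$$
The triple $(p,p,0)$ and (F4) give $\|e(t)\|_p\lesssim\Theta(t-t_l)^{-\alpha}$. Inserting this proves the general case. □

We can now bound the iterates in the maximum norm.

**Lemma 3.5.** *There are constants $C_1,M_1,M_2$, independent of $\epsilon$, with the following property. If $C_1\epsilon^{-d/2}\sigma_2\le1$, then $\|\phi^n\|_\infty\le M_1$ and $\|U^n\|_\infty\le M_2$ for $t_n\le T$. Moreover, for admissible $(p,q,\gamma)$ with $p<\infty$,*

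$$\|D^n\|_p\lesssim\sigma_p,\qquad \|L^\gamma e(t)\|_q\lesssim\epsilon^{-2\rho}\,t^{-1/2-\kappa}\sigma_p\qquad(\tau\le t\le t_n). \tag{3.13}$$

*Proof.* Let $C_0$ be the constant of Lemma 3.1(c) for $p=\infty$ and $\alpha\in\{0,1\}$. Set
$$M_1=(C_0+1)M_0+1,\qquad \Lambda=\operatorname*{ess\,sup}_{|x|\le M_1}|Q''|,\qquad M_2=\max_{|x|\le M_1}Q+2\Lambda C_0^2M_0^2+1.$$
Assume that the two maximum norm bounds hold for $n<N$. Taking $C_1$ large makes $\tau$ as small as Lemma 3.3 requires. By (3.9), $\phi^N$ and $U^N$ are then bounded by some constant.

(i) *Proof of (3.13) for $n\le N$.* Since $D^0=0$, (3.4) and (3.10) give $\|D^n\|_p\lesssim[y]_{2p,n}^2\lesssim\sigma_p$.

Let $j=\lceil t/\tau\rceil$ and split $\phi_0=(\phi_0-\psi)+\psi$. Lemma 3.1(b) with $\alpha=0,\frac12$ and Lemma 3.1(c) with $\alpha=1,\frac12$ give
$$\|L^\gamma E(t)\phi_0\|_q\lesssim\epsilon^{-2\rho}t^{-\kappa}(\omega_p/j)^{1/2},\qquad \|z^j\|_p\lesssim(\omega_p/j)^{1/2}.$$
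The first bound holds if $t\ge\tau$ or $\kappa=0$. Note that $(\omega_p/j)^{1/2}\le t^{-1/2}\sigma_p$. Further,
$$\|L^{\gamma-1}E(t)g^0\|_q\lesssim\epsilon^{-2\rho}\tau t^{-\beta-\kappa},\qquad \|y^j-z^j\|_p\lesssim\tau t^{-1/2}.$$
So Lemma 3.4 applies with $l=0$, $\alpha=\frac12$ and $\Theta\lesssim\sigma_p$. Adding the bound for $L^\gamma b$ gives (3.13).

(ii) *The bounds at step $N$.* By (3.9), $\|\phi^N\|_\infty\le C_0M_0+Ct_N^{1-\beta}\le M_1$ if $t_N\le t_*$, where $t_*>0$ is independent of $\epsilon$ and $\tau$. If $t_N>t_*$, then (3.13) with $(2,\infty,0)$ gives $\|e^N\|_\infty\le C\epsilon^{-d/2}\sigma_2\le1$ for $C_1$ large. Again $\|\phi^N\|_\infty\le M_1$. Finally, by (3.3) and (3.9),
$$\|D^N\|_\infty\le\Lambda\sum_{k\le N}\left(C_0^2M_0^2k^{-2}+C\tau^2t_k^{-2\beta}\right)\le2\Lambda C_0^2M_0^2+C\tau^{1/2}.$$
Hence $\|U^N\|_\infty\le M_2$ for $C_1$ large. □

**Theorem 3.1.** *Assume (2.1) and $\phi_0\in L^\infty$. For every $\tau>0$, every $0<t_n\le T$ and every admissible $(p,q,\gamma)$ with $p<\infty$,*
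$$\|L^\gamma e^n\|_q\lesssim t_n^{-1/2-\kappa}\,(\tau+\omega_p(\tau)),\qquad \|e_U^n\|_p\lesssim t_n^{-1/2}\,(\tau+\omega_p(\tau)).$$
*In particular, for $t_n$ bounded away from zero,*
$$\|e^n\|+\|e_U^n\|_1\lesssim\tau+\omega_1(\tau),\qquad \|e^n\|_{H^1}+\|e^n\|_\infty+\|e_U^n\|\lesssim\tau+\omega_2(\tau).$$

*Proof.* Since $\sigma_2\to0$, Lemma 3.5 applies for $\tau\le\tau_1$, for some $\tau_1>0$. Together with $|e_U^n|\lesssim|D^n|+|e^n|$ it gives the result.

If $\tau>\tau_1$, there are at most $T/\tau_1$ steps, and the iterates are bounded by Section 3.2. The left-hand sides are then bounded by (2.3), (3.5) and Lemma 3.1(a), while $\sigma_p\ge\tau_1$. □

One condition on the initial velocity removes the time weights.

**Theorem 3.2.** *Assume (2.1), $\phi_0\in D(L)$ and $v_0:=-G(L\phi_0+f(\phi_0))\in H^1$. Then for every $\tau$,*
$$\max_{t_n\le T}\left(\|e^n\|_{H^1}+\|e_U^n\|\right)\lesssim\tau.$$
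*If $m=2$ and $f'$ is locally Lipschitz, then also $\tau\sum_{0<t_n\le T}\|w^n-w(t_n)\|_{H^1}^2\lesssim\tau^2$.*

*Proof.* As before, we may assume that $\tau$ is small. Now (3.11) reads
$$y^n=\tau R^nv_0-\sum_kK_{n-k+1}\delta g^k.$$
Since $H^1\subset L^4$, (F4) gives $\|y^n\|_4\lesssim\tau$, and so $\|D^n\|\lesssim\tau$. For $l=0$ we have $b(t)=-A^{-1}E(t)v_0$, which is $O(\tau)$ in $H^1$. Lemma 3.4 with $p=2$ and $\alpha=0$ proves the first assertion.

For the second, let $X=H^1\cap L^\infty$, a Banach algebra. The triples $(2,2,\frac12)$ and $(2,\infty,0)$, applied to the formula for $y^n$ and in Lemma 3.4, give
$$\|y^n\|_X\lesssim\tau t_n^{-3/8},\qquad \|e(t)\|_X\lesssim\tau t^{-3/8}.$$
In particular $\phi^n$ and $\phi(t)$ are bounded in $X$. As $Q''$ and $f'$ are locally Lipschitz, (3.3) gives $\|D^n\|_X\lesssim\sum_k\|y^k\|_X^2\lesssim\tau$. It then gives $\|\delta g^n\|_X\lesssim\tau t_n^{-3/8}$ and $\|r(t)\|_X\lesssim\tau t^{-3/8}$.

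By (3.12), for $t\in(t_{n-1},t_n]$,
$$w^n-w(t)=r(t)-L^{-1}E(t)v_0+\sum_{k\le n}E(t-t_{k-1})\delta g^k-\int_0^tAe^{-(t-s)A}r(s)\,ds.$$
Expand in eigenfunctions. For an eigenvalue $\mu$ of $L$, let $E_j$ be the supremum of $|E(t,\mu^2)|$ over $(t_{j-1},t_j]$. By (3.7), $\sum_jE_j\lesssim1$ and $\sum_jE_j^2\lesssim\tau\mu^2$. Also $\int_0^\infty\mu^2e^{-s\mu^2}ds\le1$. Young's inequality shows that all four terms are $O(\tau)$ in $L^2_tH^1$.

Letting $\tau\to0$ in the bound for $\delta g^n/\tau$ gives $f(\phi)_t\in L^2_tH^1$. The function $v=\phi_t$ solves $v_t+Av=-Lf(\phi)_t$ with $v(0)=v_0$, so the energy estimate gives $Lv\in L^2_tH^1$. Thus $w_t\in L^2_tH^1$, and $w(t)$ may be replaced by $w(t_n)$. □

Theorem 3.2 contains Theorems 3.3 and 4.3 of [18]. Under the hypotheses made there, $v=\phi_t$ satisfies $v_t\in L^2_tL^2$ and $f'(\phi)v\in L^2_tH^{m-1}$. The equation $v_t+Av=-G(f'(\phi)v)$ then puts $v$ in $L^2_tD(L^{(m+1)/2})$. Hence $v\in C([0,T];H^1)$, and $v_0\in H^1$.

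**Remark 3.1.** Suppose (2.1) holds only on an open interval $I$, as for the logarithmic Flory-Huggins potential. Let $\phi_0\in C(\bar\Omega)$, and let $\phi$ stay in a compact subset of $I$. Modify $F$ outside a slightly larger compact interval. By (F3), (3.8) and (3.9), the iterates are uniformly close to $\phi_0$ for small $t_n$. By Theorem 3.1, they are uniformly close to $\phi(t_n)$ afterwards. For small $\tau$ they therefore never meet the modification, and our estimates hold for the scheme with the unregularized potential.

**3.4. Lower bounds.** If $Q$ is affine on the range of the iterates, then $D^n=0$ and (3.1) is the backward Euler method for a linear equation. A lower bound therefore needs some nondegeneracy. We use the following condition.

(N) $F\in C^2$, and there is a compact interval $J$, on which $Q''\neq0$, such that $e^{-tA}\phi_0$ takes values in $J$ for all small $t>0$.

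Condition (N) holds if $\phi_0$ is continuous and $Q''(\phi_0)\ne0$ on $\bar\Omega$. This includes all continuous data in the spinodal region $F''<0$. It also holds for bounded data uniformly close to a constant $c$ with $Q''(c)\ne0$. Every nonconstant $F\in C^2$ satisfying (2.1) has such a $c$ with $f(c)\neq0$, because a positive affine function on $\mathbb R$ is constant.

**Theorem 3.3.** *Assume (N). The constants below may depend on $a$.*

*(i) For $1\le p<\infty$, $a>0$ and $a\le t_n\le T$,*
$$\tau+\|e^n\|_p+\|e_U^n\|_p\simeq\tau+\omega_p(\tau).$$

*(ii) If also $f\ne0$ on $J$, then for every sufficiently small $a>0$,*
$$\tau+\max_{a\le t_n\le T}\|e^n\|\simeq\tau+\omega_1(\tau).$$

*Thus the error in (i) is $O(\tau)$ if and only if $A^{1/2}\phi_0\in L^{2p}$. The error in (ii) is $O(\tau)$ if and only if $\phi_0\in D(A^{1/2})$.*

*Proof.* The upper bounds are Theorem 3.1, and for the lower bounds we may assume that $\tau$ is small. Enlarge $J$ slightly to an interval $J'$ on which the sign conditions still hold.

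By (3.8) and Markov's inequality, the values of $R^n\phi_0$ lie within $O(t_n)$ of $J$. By (3.9) and (2.3), there is $t_*\in(0,T)$ such that $\phi^n$ and $\phi(t)$ take values in $J'$ for $t_n,t\le t_*$.

We may assume $a<t_*$. Put $\bar D=D^{\lfloor a/\tau\rfloor}$. By (3.3), all the increments making up $\bar D$ have the same sign, and $|\bar D|\gtrsim\sum_{t_k\le a}|y^k|^2$. Hence (3.9) and (3.10) give

$$\omega_p(\tau)\lesssim\|\bar D\|_p+\tau,\qquad \|D^n-\bar D\|_\infty\lesssim\tau\quad(a\le t_n\le T). \tag{3.14}$$

Since $|D^n|\lesssim|e^n|+|e_U^n|$, this proves (i).

We turn to (ii). If $\phi$ is constant in time on $(0,t_*)$, then $\phi_0$ is an equilibrium and lies in $D(L)$. In that case $\omega_1\lesssim\tau$ and there is nothing to prove. Otherwise take $a$ so small that $\phi$ is not constant in time on $(a,t_*)$.

Suppose the lower bound fails. Then, along a sequence $\tau\to0$,
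$$\tau+\max_{a\le t_n\le T}\|e^n\|=o(\omega_1).$$
By (3.9) and Theorem 3.1, $\phi$ is Lipschitz in time away from $t=0$. So $\|e(t)\|=o(\omega_1)$ uniformly on $[a,t_*]$.

The functions $\bar D/\omega_1$ have one sign. By (3.13) and (3.14), their $L^1$ norms lie between two positive constants. Along a subsequence they converge weakly to a nonzero measure $\nu$ of one sign on $\bar\Omega$.

By (3.3) and (3.14), $r(s)=h(\phi(s))\bar D+O(\tau+|e(s)|)$ pointwise for $a<s<t_*$. For an eigenpair $(\mu,\chi)$ of $L$, (2.2) and (3.1) give
$$(e^n-e^l,\chi)=-\mu^{m-1}\int_{t_l}^{t_n}(\mu e(s)+r(s),\chi)\,ds.$$
Divide by $\omega_1$ and pass to the limit, with $t_l,t_n$ tending to arbitrary points of $(a,t_*)$. By the continuity of $\phi$,

$$\int_{\bar\Omega}h(\phi(s))\,\chi\,d\nu=0\qquad(a<s<t_*). \tag{3.15}$$

This holds for every eigenfunction if $m=1$, and for every nonconstant one if $m=2$. Note that $h=f/Q$ has a strict sign on $J'$. For $m=1$, the choice $\chi=1$ is already a contradiction.

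For $m=2$, (3.15) and (F3) imply $h(\phi(s))\,\nu=c(s)\,dx$ with $c(s)\ne0$. Therefore, for $s,s'\in(a,t_*)$, the ratio $h(\phi(s,x))/h(\phi(s',x))$ does not depend on $x$. The function $h$ is strictly monotone on $J'$. If the ratio were not $1$, then $\phi(s)-\phi(s')$ would have a strict sign on $\Omega$, contrary to conservation of mass. So $\phi(s)=\phi(s')$, which contradicts the choice of $a$. □

**Remark 3.2.** Let $\Omega=(0,1)^d$ with Neumann conditions, $F(x)=\frac14(x^2-1)^2$, $B>0$ and $m=2$. On $(0,1/\sqrt3)$ we have $f\ne0$ and $F''<0$, hence $Q''<0$. Take $c_1$ in this interval and $c_2\ne0$ small. Formula (2.5) gives the exact size of the $L^2$ error of $\phi$ in Theorem 3.3(ii):

| $\phi_0$ | error |
|---|---|
| $c_1+c_2x_1$ | $\tau^{3/4}$ |
| $c_1+c_2\operatorname{sign}(x_1-\frac12)$ | $\tau^{1/4}$ |
| $c_1+c_2\sum_k4^{-sk}\cos(2^k\pi x_1)$, $0<s<1$ | $\tau^s$ |

The first datum is analytic and only violates the boundary condition. The last has finite energy when $s>\frac12$.

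**3.5. Long-time estimates.** In this subsection the constants depend only on $\Omega,F,B,M_0$, and $T=\infty$ is allowed. Let $\lambda$ be a locally bounded measurable function such that

$$(Lv,v)+(f'(\phi(t))v,v)\ge-\lambda(t)\|v\|_*^2\qquad(1\le t<T) \tag{3.16}$$

for all $v\in H^1$, with zero mean if $m=2$. Testing with the first nonconstant eigenfunction shows that $\lambda\ge-C$.

**Theorem 3.4.** *Let $f'$ be locally Lipschitz, $4\le T\le\infty$, $M_0<\infty$ and $0<\eta\le1$. Suppose*
$$\Gamma=\sup_{1\le s\le t<T}\exp\int_s^t(\lambda+\eta)<\infty,$$
*and put $\Theta=\epsilon^{-7}\Gamma\eta^{-1}(\tau+\omega_2(\tau))$. There is $c>0$ such that, if $\Theta\le c\eta$, then*
$$\|e^n\|_{H^1}+\|e^n\|_\infty+\|e_U^n\|\lesssim\Theta\qquad(1\le t_n\le T).$$

*Proof.* Lemma 3.5 on $[0,4]$ gives the assertion for $t_n\le4$. Let $n_1=\lceil1/\tau\rceil$ and $\vartheta=c_1\eta$, where $c_1\le\frac12$ is fixed in step (ii). Let $t_N>3$, and assume inductively that
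$$\|\phi^k\|_\infty\le M_1,\quad \|D^k-D^{n_1}\|_\infty\le1\quad(n_1\le k<N),\qquad \|e(t)\|_\infty\le\vartheta/2\quad(1\le t\le t_{N-1}).$$
For small $c$ this holds at the first such $N$, by Lemma 3.5 and (3.9). Lemma 3.3, restarted at step $n-n_1$, gives $\|y^n\|_\infty\lesssim\tau$ for $n_1\le n\le N$. In particular $\phi^N$ and $U^N$ are bounded. We shall use that, for any constant $C$, there is $C'$ with

$$C\|v\|^2\le\tfrac12\|L^{1/2}v\|^2+C'\|v\|_*^2. \tag{3.17}$$

(i) *The drift.* By (3.5) and Lemma 3.1(a), $\mathcal E^{n_1}\lesssim1$. So (3.2) gives $\sum_{n>n_1}\|y^n\|_*^2\lesssim\tau$. Testing $y^n-y^{n-1}+\tau Ay^n=-\tau G\delta g^n$ with $G^{-1}y^n$ yields
$$\tfrac12\left(\|y^n\|_*^2-\|y^{n-1}\|_*^2\right)+\tau\|L^{1/2}y^n\|^2\le C\tau\left(\|y^n\|^2+\|y^{n-1}\|^2\right).$$
Sum over $n$, and use (3.17) and the Poincaré bound $\|y^{n_1}\|_*\lesssim\epsilon^{-1}\tau$. This gives

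$$\sum_{n=n_1+1}^N\left(\|L^{1/2}y^n\|^2+\|y^n\|^2\right)\lesssim\epsilon^{-2}\tau. \tag{3.18}$$

For $n_1\le l\le N-n_1$, (3.6) and (F4) give $\|y^k\|\lesssim\|y^l\|$ for $l\le k\le l+n_1$. Applying the triple $(2,\infty,0)$ in (3.6), we get $\|y^{l+n_1}\|_\infty\lesssim\epsilon^{-d/2}\|y^l\|$. Hence, by (3.18) and (3.13), for $n_1\le n\le N$,

$$\|D^n-D^{n_1}\|_\infty\lesssim\sum_{k=n_1+1}^N\|y^k\|_\infty^2\lesssim\epsilon^{-5}\tau,\qquad \|D^n\|\lesssim\epsilon^{-5}\sigma_2. \tag{3.19}$$

(ii) *The error in $\|\cdot\|_*$.* Let $\hat\phi$ be the piecewise linear interpolant of the $\phi^n$, and let $u=\hat\phi-\phi$. For small $c$ we have $\|u\|_\infty\le\vartheta$ on $[t_{n_1},t_{N-1}]$. On $(t_{n-1},t_n)$,
$$\tfrac12\tfrac d{dt}\|u\|_*^2+(Lu,u)+(f(\hat\phi)-f(\phi),u)=(L(\hat\phi-\phi^n)+f(\hat\phi)-g^n,u).$$
By (3.4), the right side is at most
$$\tfrac\vartheta2\left(\|L^{1/2}u\|^2+\|u\|^2\right)+C\vartheta^{-1}\varrho^2,\qquad \varrho^2=\|L^{1/2}y^n\|^2+\|y^n\|^2+\|D^n\|^2.$$
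On the left, $(f(\hat\phi)-f(\phi),u)\ge(f'(\phi)u,u)-C\vartheta\|u\|^2$. Apply (3.16) to the fraction $1-\vartheta$ of the quadratic form, and use the boundedness of $f'(\phi)$ on the rest. With (3.17) and $\lambda\ge-C$, we obtain
$$\tfrac12\tfrac d{dt}\|u\|_*^2\le(\lambda+C\vartheta)\|u\|_*^2+C\vartheta^{-1}\varrho^2.$$
Fix $c_1$ so that $C\vartheta\le\eta/2$. Then
$$\|u(t)\|_*^2\lesssim\Gamma^2\Big(\|u(t_{n_1})\|_*^2+\eta^{-1}\int_{t_{n_1}}^te^{-\eta(t-s)}\varrho^2\,ds\Big).$$
By (3.13), $\|u(t_{n_1})\|_*\lesssim\epsilon^{-1}\sigma_2$. Together with (3.18) and (3.19), this gives $\|u(t)\|_*\lesssim\epsilon^2\Theta$ on $[t_{n_1},t_{N-1}]$.

(iii) *Smoothing.* Take $l=N-n_1$ in Lemma 3.4, which we use on an interval of length at most $2$. Since $y^l=-\tau Gw^l$,
$$b(t)=e^{-(t-t_l)A}u(t_l)-\tau^{-1}A^{-1}E(t-t_l)y^l.$$
By Lemma 3.1 and step (ii), $\|b(t)\|\lesssim\epsilon^2\Theta(t-t_l)^{-1/2}$. For $t-t_l\ge\frac12$ we also have $\|b(t)\|_\infty+\|b(t)\|_{H^1}\lesssim\Theta$. Lemma 3.4 with $p=2$ and $\alpha=\frac12$ now gives
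$$\|e(t)\|_\infty+\|e(t)\|_{H^1}\lesssim\Theta\qquad(t_{N-1}<t\le t_N).$$
For small $c$, this and (3.19) restore the induction hypothesis. They also bound $e_U^N$. □

**Corollary 3.1.** *Let $f'$ be locally Lipschitz.*

*(i) Fix $\epsilon$. Suppose $\phi(t)\to\phi_\infty$ in $L^\infty$, and $L+f'(\phi_\infty)$ is positive definite on functions of zero mean. Then for small $\tau$, with $C$ independent of $\tau$,*
$$\sup_{t_n\ge1}\left(\|e^n\|_{H^1}+\|e^n\|_\infty+\|e_U^n\|\right)\le C(\tau+\omega_2(\tau)).$$

*(ii) In the slow time $s=\epsilon^3t$, the equation is $\phi_s=\Delta(-\epsilon\Delta\phi+\epsilon^{-1}f(\phi))$. Suppose $M_0$ and $\|L\phi_0\|_4$ are bounded uniformly in $\epsilon$, and (3.16) holds with $\lambda=\lambda_0\epsilon^3$ for $s\le S$. Then a step $\delta s\le c\epsilon^{16}$ gives an error at most $C\epsilon^{-13}\delta s$ in the same norms for $\epsilon^3\le s\le S$, with $c,C$ independent of $\epsilon$.*

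*Proof.* In (i) we may take $\lambda(t)=-2\eta$ for large $t$ and some $\eta>0$, so $\Gamma<\infty$ with $T=\infty$. In (ii), take $\eta=\epsilon^3$. Then $\Gamma\le e^{(|\lambda_0|+1)S}$ and $\sigma_2\lesssim\tau=\epsilon^{-3}\delta s$. □

The hypothesis on $\lambda$ in (ii) is the spectral estimate for developed interfaces [1, 2], as used in [7, 11].

**4. Allen-Cahn equation.**

**4.1. The IEQ scheme.** For $m=1$ we have $G=1$, $A=L$, $\beta=0$ and $\|\cdot\|_*=\|\cdot\|$. The scheme (3.1) becomes

$$\frac{\phi^n-\phi^{n-1}}\tau-\epsilon^2\Delta\phi^n+h^{n-1}U^n=0,\qquad U^n-U^{n-1}=\tfrac12h^{n-1}(\phi^n-\phi^{n-1}). \tag{4.1}$$

It is well posed for every $\tau$ by Section 3.2. By the maximum principle for $e^{-tL}$, condition (N) holds whenever $F\in C^2$ and $\phi_0$ takes values in a compact interval on which $Q''\neq0$.

**4.2. Error estimates.**

**Theorem 4.1.** *Theorem 3.1, the first assertion of Theorem 3.2, and Theorems 3.3 and 3.4 hold for (4.1) with $m=1$. In particular, under (2.1), every $\phi_0\in H^1\cap L^\infty$ gives*
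$$\|e^n\|\lesssim\tau\,t_n^{-1/2-d/4}\qquad(0<t_n\le T)$$
*for every $\tau$. If (N) holds with $f\ne0$ on $J$, then the $L^2$ error of $\phi$ is $O(\tau)$, locally uniformly on $(0,T]$, only if $\phi_0\in H^1$.*

*Proof.* The proofs in Section 3 include $m=1$. For the last two statements, use $D(A^{1/2})=H^1$, Theorem 3.1 with the triple $(1,2,0)$, and Theorem 3.3(ii). □

For the jump datum of Remark 3.2 the order is now exactly $\frac12$. Corollary 3.1(i) holds if $L+f'(\phi_\infty)$ is positive definite on $H^1$. The analogue of Corollary 3.1(ii) has $s=\epsilon^2t$, $\lambda=\lambda_0\epsilon^2$, and $\|L^{1/2}\phi_0\|_4$ bounded. It gives the error bound $C\epsilon^{-11}\delta s$ for $\delta s\le c\epsilon^{13}$.

For the logarithmic potential, the comparison principle keeps $\phi$ away from the singularities. So Remark 3.1 applies on every finite time interval to all continuous data with values in $(0,1)$.

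**5. Concluding remarks.** Beyond the usual $O(\tau)$ term, the accuracy of the first-order IEQ schemes is governed by the sum of the squared increments in the initial layer. This sum is stored in the auxiliary variable and acts as a permanent forcing on the phase variable. It gives the rate $\tau+\omega_p(\tau)$ for all bounded data, and this rate cannot be improved for any nonconstant $C^2$ potential.

Several questions remain. We do not treat unbounded data of finite energy. When $Q''$ vanishes on the range of the data, we prove only the upper bound. The long-time estimates depend on the spectral condition (3.16), and we have not optimized their powers of $\epsilon$.
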